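\documentclass{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Hur}{\widetilde{H}_{\mathfrak{g},\mu}}
\newcommand{\Hs}{\widetilde{H}^{s}_{\mathfrak{g},\mu}}
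\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Invariants of Hurwitz Frobenius Manifolds at Degenerate Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53D45; Secondary 14H10, 14H20, 81T45.}
\keywords{Hurwitz spaces, cohomological field theories, topological recursion, Gorenstein curves}

\begin{abstract}
Topological recursion computes the ancestor invariants of a Hurwitz Frobenius manifold at a smooth, simply branched cover. We remove both assumptions on the cover. To a cover of the sphere by any reduced curve, with a differential $dy$ generating the dualising sheaf at the critical and singular points, we attach a tautological cohomological field theory. It varies holomorphically in flat families, and its ancestor invariants give the expansion of the multidifferentials of topological recursion. The condition on $dy$ is necessary: wherever it fails, the three-point function blows up. In particular, primary invariants remain periods at all non-semisimple points of a Hurwitz Frobenius manifold. The proofs rest on a universal formula for the Givental--Teleman classes as iterated residues.
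\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $x:\Sigma\to\bp^1$ be a cover of genus $\mathfrak g$ with poles $\infty_1,\dots,\infty_d$ of orders $\mu_1,\dots,\mu_d$, and let $\{\ca_i,\cb_i\}$ be a symplectic basis of cycles on $\Sigma$. Such data are parametrised by a covering $\Hur$ of a Hurwitz space. Denote by $B$ the Bergman kernel with vanishing $\ca$-periods. Let $\cc_1,\dots,\cc_N$ be the generalised contours
\[
x\ca_i,\quad \cb_i,\qquad \gamma_j,\quad x\cc_{\infty_j}\quad(j\ge2),\qquad x^{k/\mu_j}\cc_{\infty_j}\quad(0<k<\mu_j).
\]
Here $\gamma_j$ joins $\infty_j$ to $\infty_1$ without crossing the basic cycles, $\cc_{\infty_j}$ is a small circle about $\infty_j$, and $\int_{f\cc}\omega$ means $\int_\cc f\omega$. The \emph{primary differentials} are $\phi^a=\int_{p\in\cc_a}B(p,\cdot)$.

Dubrovin \cite{Dub} showed that any one of them, written $\phi=dy$, determines a Frobenius manifold with flat coordinates $t_a=\int_{\cc_a}\phi$. It is semisimple on the set $\Hs$ where the zeros of $dx$ are simple, have distinct images and are not zeros of $\phi$. The work of Givental and Teleman \cite{Giv,Tel} attaches to each point of $\Hs$ a cohomological field theory (CohFT) $I_{g,n}$. Write $e^a$ for the flat vector field dual to $dt_a$.

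\begin{theorem}[Dunin-Barkowski, Norbury, Orantin, Popolitov, Shadrin {\cite[Theorems 2 and 3]{DNOPS}}]\label{th:old}
At a point of $\Hs$, the ancestor invariants of $I_{g,n}$ are the coefficients, in a canonical basis, of the multidifferentials $\omega_{g,n}$ which topological recursion \cite{EO} produces from $(\Sigma,x,y,B)$. The primary invariants are periods:
\begin{equation}\label{periods}
\int_{\cc_{a_1}}\cdots\int_{\cc_{a_n}}\omega_{g,n}=\int_{\Mbar_{g,n}}I_{g,n}(e^{a_1},\dots,e^{a_n}).
\end{equation}
\end{theorem}

Remark 1.3 of \cite{DNOPS} asks whether \eqref{periods} persists on the rest of $\Hur$. When branch points collide, the cover may acquire higher ramification, but it may equally become singular and leave the Hurwitz space. We determine exactly which degenerations of either kind preserve the CohFT and its relation to the recursion.

\begin{definition}\label{def:curve}
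A \emph{spectral curve} $(\Sigma,x,\phi,B)$ consists of the following.
\begin{itemize}
\item A reduced projective curve $\Sigma$, with dualising sheaf $K$, and a finite map $x:\Sigma\to\bp^1$ such that $\Sigma$ is smooth along $x^{-1}(\infty)$. We write $Z$ for the set of singular points of $\Sigma$ and zeros of $dx$.
\item A section $\phi=dy$ of $K$ in a neighbourhood of $Z$.
\item A symmetric bidifferential $B$ on the smooth locus, with a double pole of biresidue $1$ on the diagonal, such that $B(\cdot,q)\in H^0(\Sigma,K(2q))$ for every smooth point $q$.
\end{itemize}
The spectral curve is \emph{regular} if $\phi$ generates $K$ at every point of $Z$.
\end{definition}

For smooth $\Sigma$, regularity says that $dx$ and $dy$ have no common zero. At a node it says that $dy$ has a pole. In general it forces $\Sigma$ to be Gorenstein, and every reduced Gorenstein curve admits regular data. We do not assume that the singularities are planar or smoothable.

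Throughout, $\Res_o$ is the sum of the residues on the branches through a point $o$, and $\Res=\sum_{o\in Z}\Res_o$. A variable written as a subscript indicates the argument in which $\Res$ is taken. Put
\[
V=\bigoplus_{o\in Z}K_o/\co_o\,dx,\qquad \eta(\alpha,\beta)=\Res\frac{\alpha\beta}{dx},
\]
and attach to $\alpha\in V$ the differentials
\begin{equation}\label{xi}
\xi_0^\alpha(p)=\Res_q B(p,q)\frac{\alpha(q)}{dx(q)},\qquad \xi^\alpha_{k+1}=-d\left(\frac{\xi^\alpha_k}{dx}\right).
\end{equation}
On $\Hs$ these give the tangent space, its metric and, up to signs, the basis in Theorem~\ref{th:old}. We use topological recursion in the form found by Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin \cite{ABDKS}, recalled in Section~\ref{sec:TR}. It makes sense on every regular spectral curve.

\begin{theorem}\label{th:main}
Every regular spectral curve carries a CohFT $I_{g,n}$ on $(V,\eta)$, with values in tautological cohomology, which has the following properties.
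\begin{enumerate}
\item[(i)] $I_{0,3}(\alpha,\beta,\gamma)=\Res\dfrac{\alpha\beta\gamma}{dx\,\phi}$. At a point of $\Hs$, the theory is that of Theorem~\ref{th:old}.
\item[(ii)] For dual bases $\{e_a\}$ and $\{e^a\}$ of $V$,
\begin{equation}\label{expansion}
\omega_{g,n}(p_1,\dots,p_n)=\sum_{\substack{a_1,\dots,a_n\\k_1,\dots,k_n}}\int_{\Mbar_{g,n}}I_{g,n}(e_{a_1},\dots,e_{a_n})\prod_{j=1}^n\psi_j^{k_j}\cdot\prod_{j=1}^n\xi^{e^{a_j}}_{k_j}(p_j).
\end{equation}
\item[(iii)] Both $I_{g,n}$ and $\omega_{g,n}$ vary holomorphically in every flat family of regular spectral curves.
\end{enumerate}
\end{theorem}

Families are defined in Section~\ref{sec:fam}; the geometric genus may jump in them. By (i), the Frobenius algebra is $\bigoplus_o\co_o/(dx/\phi)$. It is semisimple only when $\Sigma$ is smooth and $dx$ has simple zeros. The hypothesis of regularity cannot be weakened.

\begin{theorem}\label{th:sharp}
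In any flat family of spectral curves, $I_{0,3}$ is unbounded along every sequence of regular fibres converging to a fibre which is not regular.
\end{theorem}

Restricted to smooth covers, these two theorems answer the question in \cite{DNOPS}.

\begin{theorem}\label{th:hur}
The classes $I_{g,n}(e^{a_1},\dots,e^{a_n})$ extend holomorphically from $\Hs$ to all points of $\Hur$ at which $dx$ and $\phi$ have no common zero, and \eqref{periods} and \eqref{expansion} hold there. The genus zero three-point invariants are unbounded along any sequence in $\Hs$ converging to one of the remaining points.
\end{theorem}

The analogous statement for nodal covers is Corollary~\ref{cor:nodal}.

Much is known about collisions of critical points on a \emph{smooth} curve. Milanov \cite{Mil} proved that the ancestor potential of an isolated hypersurface singularity is analytic across the caustic. Janda \cite{Jan} extended CohFTs, at the level of classes, across points of type $A_2$. Borot, Kramer and Sch\"uler \cite{BKS} expressed the recursion of Bouchard and Eynard \cite{BE} through Witten's $r$-spin classes, and limits of the recursion were studied in \cite{BBCKS,ABDKS}. The first half of Theorem~\ref{th:hur} is close to what can be assembled from these works. Our main contributions are the passage to arbitrary singular covers and the converse. Even the large radius limit of the mirror curve of $\bp^1$, where a node appears, is listed in \cite{BBCKS} as lying outside the general scheme of that paper. Degenerations at which the recursion diverges are studied in \cite{FCCZ}. The space $V$ is the module by which Mond and van Straten \cite{MvS} define the Milnor number of a function on a curve; see \cite{deG} for its use in genus zero.

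Givental's formula is a sum over individual critical points, and its terms diverge when these points meet. Our main tool, Theorem~\ref{th:res}, rewrites it as an integral of universal expressions over nested contours that surround all the critical points. These contours stay away from the degeneration. The only input about relations on $\Mbar_{g,n}$ is the $3$-spin theorem of Pandharipande, Pixton and Zvonkine \cite{PPZ}. To prove the CohFT axioms on a singular curve, we keep the curve fixed and replace $dx$ by $dx-\eps\,dy$, which moves all critical points into the smooth locus.

\begin{remark}
On a smooth curve the $\xi_k^{e^a}$ are linearly independent, as their polar parts show, so \eqref{expansion} determines all ancestor invariants. On a singular curve they can be dependent. The invariants which \eqref{expansion} then misses are still given by Theorem~\ref{th:res}, or by the explicit limit \eqref{limit}.
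\end{remark}

Section~\ref{sec:cohft} reviews graph sums and treats the collision of two critical points. Section~\ref{sec:res} recalls the recursion and proves the residue formula. We construct the CohFT in Section~\ref{sec:sing} and complete the proofs of Theorems~\ref{th:main} and~\ref{th:sharp} in Section~\ref{sec:fam}. Section~\ref{sec:hur} returns to Hurwitz spaces.

\section{Cohomological field theories}\label{sec:cohft}

A CohFT on $(V,\eta)$ is a system of $S_n$-equivariant maps $I_{g,n}:V^{\otimes n}\to H^*(\Mbar_{g,n},\bc)$, for $2g-2+n>0$, whose pull-backs under the gluing maps are obtained by inserting $\sum_ae_a\otimes e^a$ at the node. As in \cite{DNOPS}, a flat unit is not part of the definition.

\subsection{Graph sums}

A \emph{simple local curve} is a finite union of discs, with set of centres $Z$, equipped with $x$, $\phi$ and $B$. We require that $dx$ has a simple zero at each centre, that $\phi$ is holomorphic and does not vanish, and that $B$ is symmetric and holomorphic apart from a double pole of biresidue $1$ on the diagonal.

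Near $P\in Z$ write $x=x(P)+\zeta^2/2$. For $\alpha=\sum_kc_k\zeta^kd\zeta$, put $\alpha(P)=c_0$ and define the formal Laplace transform
\[
\la\alpha\ra_P(z)=\frac1{\sqrt{2\pi z}}\int e^{-\zeta^2/2z}\alpha=\sum_k(2k-1)!!\,c_{2k}z^k .
\]
Integration by parts gives
\begin{equation}\label{parts}
\la h\,dx\ra_P=z\la dh\ra_P .
\end{equation}
This remains true when $h$ has a simple pole, with $\la d\zeta/\zeta^2\ra_P=-1/z$. Let $\check B_{PQ}(z,z')$ be the transform of $B-\delta_{PQ}\,d\zeta d\zeta'/(\zeta-\zeta')^2$ in both variables. Define $\theta_{P,k}$ by $\la\phi\ra_P=\exp(-\sum_{k\ge0}\theta_{P,k}z^k)$.

For holomorphic differentials $\alpha_1,\dots,\alpha_n$ near $Z$, set
\begin{equation}\label{graph}
J_{g,n}(\alpha_1,\dots,\alpha_n)=\sum_{\Gamma,\,c}\frac{1}{|\Aut\Gamma|}\,\iota_{\Gamma*}\Bigl[\prod_{v}e^{\sum_k\theta_{c(v),k}\kappa_k}\prod_{\text{edges}}\check B(\psi',\psi'')\prod_{j=1}^n\la\alpha_j\ra(\psi_j)\Bigr].
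\end{equation}
Here $\Gamma$ runs over stable graphs of type $(g,n)$, with gluing maps $\iota_\Gamma$, and $c$ runs over colourings of the vertices by points of $Z$. Each transform is taken at the colour of the adjacent vertex, and $\kappa_0=2g(v)-2+n(v)$. The result is a tautological class which does not depend on the signs of the coordinates $\zeta$. We use two formal properties of it.

First, the pull-back of \eqref{graph} by a gluing map is the graph sum for the normalised curve, with
\begin{equation}\label{node}
\delta_{PQ}-(\psi'+\psi'')\check B_{PQ}(\psi',\psi'')
\end{equation}
on the two new legs. The first term comes from transverse intersections with strata, since the $\kappa$-classes split additively. The second is the excess contribution of an edge which coincides with the node. This is the calculation showing that Givental's action preserves CohFTs \cite[Section 2]{PPZ}.

Second, let $\phi=\phi_0-\lambda\beta$ with $x$ and $B$ fixed, and let $\pi$ forget the last point. Then
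\begin{equation}\label{vary}
\partial_\lambda J_{g,n}(\alpha_1,\dots,\alpha_n)=\pi_*\bigl(\psi_{n+1}J_{g,n+1}(\alpha_1,\dots,\alpha_n,\beta)\bigr).
\end{equation}
Indeed, $\psi_{n+1}$ kills the graphs destabilised by $\pi$, and it kills the differences $\psi-\pi^*\psi$ at the other half-edges. As $\kappa_k=\pi^*\kappa_k+\psi_{n+1}^k$, the last leg multiplies its vertex by $\sum_k\kappa_k[z^k](\la\beta\ra/\la\phi\ra)=\sum_k\kappa_k\partial_\lambda\theta_k$.

\subsection{Semisimple points of Hurwitz spaces}

On a spectral curve, for a section $\alpha$ of $K$ near $Z$, put
\begin{equation}\label{D}
D\alpha=\xi_0^\alpha+d\left(\frac{\alpha}{dx}\right).
\end{equation}
For polynomial $x$, this operator goes back to Losev's description of descendants in Landau--Ginzburg theory \cite{Los}.

\begin{lemma}\label{lem:prim}
At every point of $\Hur$ we have $D\phi^a=0$.
\end{lemma}

\begin{proof}
Choose the contours away from $Z$. The residue theorem in $q'$, applied to $B(q,q')B(p,q')/dx(q')$, gives
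\[
D\bigl(B(p,\cdot)\bigr)=-d_p\bigl(B(p,\cdot)/dx(p)\bigr).
\]
The integral of the right side over $\cb_i$ vanishes. So does its integral over $\gamma_j$, because $1/dx$ vanishes at the poles of $x$. For the other contours, integration by parts leaves $\oint_{\ca_i}B$ or a multiple of $\Res_{\infty_j}x^{k/\mu_j-1}B$ with $k\le\mu_j$, and both are zero.
\end{proof}

At a point of $\Hs$ the numbers $\alpha(P)$, $P\in Z$, are orthonormal coordinates on $V$. They identify $V$ with the tangent space in its normalised canonical frame, and $\phi^a$ with $e^a$ \cite[Proposition 4.3]{DNOPS}. By results of Shramchenko \cite{Shr} and Eynard \cite{Eyn}, reviewed in \cite[Theorem 7 and Lemma 5.4]{DNOPS}, the $R$-matrix satisfies
\[
[R^{-1}(z)]^Q_P=-z\la B(Q,\cdot)\ra_P,\qquad
\check B_{PP'}(z,z')=\frac{\delta_{PP'}-\sum_Q[R^{-1}(z)]^Q_P[R^{-1}(z')]^Q_{P'}}{z+z'}.
\]
By \eqref{parts} and \eqref{D}, $\la\alpha-zD\alpha\ra=-z\la\xi_0^\alpha\ra=R^{-1}(z)\alpha$. In particular, Lemma~\ref{lem:prim} shows that $\la\phi\ra$ is $R^{-1}(z)$ applied to the unit. Hence Givental's formula for the CohFT reads
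\begin{equation}\label{defI}
I_{g,n}(\alpha_1,\dots,\alpha_n)=J_{g,n}(\alpha_1-\psi_1D\alpha_1,\dots,\alpha_n-\psi_nD\alpha_n),
\end{equation}
where the $j$-th argument is extended linearly over $\bc[\psi_j]$.

\subsection{Collision of two critical points}

We mark with a superscript $\eps$ any quantity computed at the critical points of $x^\eps=x-\eps y$, with $\phi$ and $B$ unchanged. The idea of the next proof, comparison with the $3$-spin theory, is that of Janda \cite{Jan}. We need it for an arbitrary local $B$, for which there need not be a Frobenius manifold.

\begin{proposition}\label{prop:A2}
Let $x$, $\phi$, $B$ and $\alpha_1,\dots,\alpha_n$ be given on a small disc. Suppose that $\phi$ does not vanish and that $dx$ has a double zero at the centre. Then $J^\eps_{g,n}(\alpha_1,\dots,\alpha_n)$ is holomorphic at $\eps=0$.
\end{proposition}

\begin{proof}
By versality, $x^\eps=\tau^3/3-s(\eps)\tau+s_0(\eps)$ in a coordinate $\tau$ which depends holomorphically on $\eps$. We fix this function and prove the claim for all $\phi$, $B$ and $\alpha_j$ that depend holomorphically on $\eps$.

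Suppose first that $\phi=d\tau$, that $B=B^0:=d\tau d\tau'/(\tau-\tau')^2$, and that each $\alpha_j$ is $d\tau$ or $\tau d\tau$. Up to constants, these are the primary differentials of $\widetilde H_{0,(3)}$. So $J^\eps_{g,n}$ is Givental's formula for the $A_2$ Frobenius manifold in a flat frame. By \cite{PPZ} this equals, up to constant rescalings, the shifted Witten $3$-spin class, which is polynomial in $s$.

Any differential can be written as $(c_0+c_1\tau)d\tau+h\,dx^\eps$, holomorphically in $\eps$. Apply \eqref{parts} and repeat with $dh$. This gives
\begin{equation}\label{division}
\la\alpha\ra=c_0(z)\la d\tau\ra+c_1(z)\la\tau d\tau\ra
\end{equation}
at both critical points, where the series $c_i(z)$ have coefficients holomorphic in $\eps$. The claim follows for arbitrary $\alpha_j$.

For general $\phi$, let $c\neq0$ be the value of $\phi/d\tau$ at the centre when $\eps=0$. Put $\phi_\lambda=(1-\lambda)c\,d\tau+\lambda\phi$. The corresponding graph sum is holomorphic for $|\lambda|<2$ and small $\eps\ne0$. By \eqref{vary} and induction, all its $\lambda$-derivatives at $\lambda=0$ are holomorphic at $\eps=0$. Its Laurent coefficients of negative order in $\eps$ therefore vanish for all $\lambda$, and in particular at $\lambda=1$.

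Finally, write $B=B^0+H$ with $H$ holomorphic. Expand each edge in \eqref{graph} and contract the edges carrying $B^0$. We obtain a finite sum over stable graphs, with the graph sums for $B^0$ at the vertices and $H$ on the edges. Applying \eqref{division} to both variables of $H$ reduces this to the previous case.
\end{proof}

\section{Topological recursion and iterated residues}\label{sec:res}

\subsection{Residue expressions}\label{sec:expr}

Near $Z$, on a simple local curve or a regular spectral curve, we divide all differentials by $\phi=dy$. Put
\[
\partial h=\frac{dh}{\phi},\qquad w=\frac{dx}{\phi},\qquad w_k=\partial^kw,\qquad f_j=\frac{\alpha_j}{\phi},\qquad b(p,q)=\frac{B(p,q)}{\phi(p)\phi(q)} .
\]
Define functions $b_l$ on the smooth locus by expanding in the local coordinate $y$:
\begin{equation}\label{bl}
b=\frac1{(y-y')^2}+\sum_{l\ge0}b_l\Bigl(\frac{y+y'}2\Bigr)(y-y')^{2l}.
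\end{equation}
They are single-valued, since $y$ is determined up to an additive constant.

\begin{definition}
A \emph{residue expression} is a finite linear combination of terms
\[
\Res_{p_k}\cdots\Res_{p_1}\;G\,\phi(p_1)\cdots\phi(p_k).
\]
Here $G$ is a fixed polynomial in the $1/w(p_i)$ and in the $\partial$-derivatives, of all orders $\ge0$, of $w(p_i)$, $f_j(p_i)$, $b_l(p_i)$ and $b(p_i,p_{i'})$ with $i\ne i'$. The residue in $p_1$ is taken first.
\end{definition}

Let $U_1\Subset\dots\Subset U_k$ be neighbourhoods of $Z$ on whose closures $\phi$ generates $K$. A term as above equals $(2\pi i)^{-k}$ times the integral over $p_i\in\partial U_i$, as one sees by shrinking the contours in turn, beginning with the innermost. The integral is holomorphic in any parameters on which the data near the contours depend holomorphically. It continues to equal the iterated residue as long as all zeros of $w$ and all singular points stay inside $U_1$.

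\subsection{Topological recursion}\label{sec:TR}

We define multilinear forms $W_{g,n}$ on sections of $K$ near $Z$, and put
\[
\omega_{g,n}(p_1,\dots,p_n)=W_{g,n}\bigl(B(p_1,\cdot),\dots,B(p_n,\cdot)\bigr).
\]
For $A\subset\{1,\dots,n\}$, write $\omega_g(p_1,\dots,p_k|A)=W_{g,k+|A|}(B(p_1,\cdot),\dots,B(p_k,\cdot),\alpha_A)$ in the stable range. In the unstable range put
\[
\omega_0(p|\emptyset)=0,\qquad\omega_0(p|\{j\})=\alpha_j(p),\qquad\omega_0(p_1,p_2|\emptyset)=B(p_1,p_2)-\frac{dx_1dx_2}{(x_1-x_2)^2},
\]
where $x_i=x(p_i)$. With $\cS(u)=(e^{u/2}-e^{-u/2})/u$, let
\[
T_A=\sum_{g\ge0,\,k\ge1}\frac{u^k\hbar^{2g-2+2k+|A|}}{k!}\Bigl[\prod_{i=1}^k\cS(u\hbar\partial_{x_i})\,\frac{\omega_g(p_1,\dots,p_k|A)}{dx_1\cdots dx_k}\Bigr]_{p_1=\dots=p_k=p}-\delta_{A,\emptyset}\,u\bigl(\cS(u\hbar\partial_x)-1\bigr)y .
\]
The recursion is
\begin{equation}\label{TR}
W_{g,n+1}(\alpha_0,\dots,\alpha_n)=\Res_p\alpha_0\sum_{r\ge0}\partial^r\,[u^{r+2}\hbar^{2g+n}]\Bigl(w\,e^{T_\emptyset}\sum_{\Pi}\prod_{A\in\Pi}T_A\Bigr),
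\end{equation}
where $\Pi$ runs over the partitions of $\{1,\dots,n\}$ into non-empty sets. Only forms $W_{g',n'}$ with $2g'+n'\le2g+n$ occur on the right.

For $\alpha_j=B(p_j,\cdot)$ on a smooth curve, \eqref{TR} is the recursion of \cite[Section 2]{ABDKS} with $y$ replaced by $-y$. This replacement multiplies $\omega_{g,n}$ by $(-1)^n$. We make it so that $W_{0,3}=\Res\alpha_0\alpha_1\alpha_2/(dx\,\phi)$, and we use this sign convention throughout. For the comparison with the recursion of \cite{BE}, see \cite[Section 5]{ABDKS}.

\begin{proposition}\label{prop:W}
Each $W_{g,n}$ is a residue expression. On a simple local curve, $W_{g,n}=\int_{\Mbar_{g,n}}J_{g,n}$.
\end{proposition}

\begin{proof}
We have $\partial_x=w^{-1}\partial$ and $\partial_xy=w^{-1}$. The Taylor coefficients of $\omega_0(p_1,p_2|\emptyset)/(\phi(p_1)\phi(p_2))$ along the diagonal are polynomials in $w^{\pm1}$, the $w_k$ and the derivatives of the $b_l$. The first claim now follows by induction, with $p$ as the outermost variable.

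On a simple local curve, the $\omega_{g,n}$ agree with the multidifferentials of \cite{EO}, by \cite[Section 2]{ABDKS}. For an arbitrary local $B$, these equal $\int J_{g,n}(B(p_1,\cdot),\dots,B(p_n,\cdot))$, by \cite{Eyn} and \cite[Section 3]{DOSS}. To pass to general arguments, integrate in $p_j$ against a primitive of $\alpha_j$ over circles about $Z$. By Cauchy's formula this replaces $B(p_j,\cdot)$ with $2\pi i\,\alpha_j$.
\end{proof}

\subsection{Local densities}

Let $\cR$ be the polynomial ring in the symbols $w_1,w_2,\dots$ and in all $\partial^kf_j$ and $\partial^kb_l$. It carries the derivation $\partial$. A \emph{density} is an element of $\cR[w^{\pm1}]$.

Call $E\in\cR[w_1^{-1},w_2^{-1}]$ \emph{bounded} if the following holds for all holomorphic germs $w,f_j,b_l$ at $y=0$ such that $w$ has a zero of order two: the sum of the values of $E$ at the two points where $w=\eps$ stays bounded as $\eps\to0$.

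\begin{lemma}\label{lem:dens}
If $E\in\cR[w_1^{-1}]$ is bounded, then there is a density $F$ such that $E(P)=\Res_PF\,dy$ for all germs and every simple zero $P$ of $w$.
\end{lemma}

\begin{proof}
Put $M=\cR[\lambda]$, $M_1=M[w_1^{-1}]$, $M_2=M[w_2^{-1}]$ and $M_{12}=M[w_1^{-1},w_2^{-1}]$. Define a linear map $\rho$ on $M_{12}$ by
\[
\rho(\lambda^kG)=(w_1^{-1}\partial)^k(G/w_1)
\]
for $G$ free of $\lambda$. Using $w$ as a coordinate, we see that this is the residue of $k!\,G\,dy/w^{k+1}$ at a simple zero of $w$. So we must show that $E\in\rho(M)$.

We first show that $E\in\rho(M_2)$. Elements of $\rho(M_2)$ are bounded, since the sum in question is given by integrals of $k!\,G\,dy/(w-\eps)^{k+1}$ over a fixed small circle. Suppose a bounded element has leading term $G/w_1^m$ as a Laurent polynomial in $w_1$, with $m\ge1$. Choose germs with $G(0)\neq0$. At the two points we have $w_1\sim\pm\sqrt{2w_2(0)\eps}$, so $m$ must be odd, say $m=2k+1$. The leading term of $\rho(\lambda^kG/w_2^k)$ is $(-1)^k(2k-1)!!\,G/w_1^m$, so we can lower $m$ by subtracting an element of $\rho(M_2)$. Eventually we reach an element $E'$ with no pole in $w_1$, and $E'=\rho(w_1E')$. Thus $E=\rho(F_2)$ with $F_2\in M_2$.

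It remains to remove the denominator $w_2$. The operator $\nabla=\partial-\lambda w_1$ preserves $M_1$ and $M_2$, and $\rho\nabla=0$. Modulo $\nabla M_{12}$, every element of $M_{12}$ is congruent to one free of $\lambda$, and $\rho$ is injective on those. Hence $\ker\rho=\nabla M_{12}$, and
\[
F_2-w_1E=\nabla H\quad\text{for some }H\in M_{12}.
\]
Write $H=H_0+H_1+H_2$, where $H_1\in M_1$, $H_2\in M_2$, and every monomial of $H_0$ has negative degree in both $w_1$ and $w_2$. Then $\nabla H_0\in M_1+M_2$.

Suppose $H_0\ne0$, and let $Lw_2^{-m}$ be its leading term in $w_2^{-1}$. The coefficient of $w_2^{-m-1}$ in $\nabla H_0$ is $-mw_3L$. So $\nabla H_0$ contains a monomial of negative degree in both variables, which is impossible in $M_1+M_2$. Therefore $H_0=0$, and
\[
F_2-\nabla H_2=w_1E+\nabla H_1\in M_1\cap M_2=M.
\]
The map $\rho$ sends this element to $E$.
\end{proof}

\subsection{The residue formula}

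Suppose we are given densities $F_{g,n}$ with tautological classes on $\Mbar_{g,n}$ as coefficients, multilinear in $f_1,\dots,f_n$ and $S_n$-equivariant. Let $\Gamma$ be a stable graph without loops, that is, with no edge joining a vertex to itself. Attach $f_j$ to the $j$-th leg and $b$ to each edge. Let $F_{g(v),n(v)}$ act on the half-edges at $v$, and evaluate at a point $p_v$. Call the resulting function $F_\Gamma$, and put
\begin{equation}\label{resformula}
\hat J_{g,n}=\sum_{\Gamma\text{ without loops}}\frac1{|\Aut\Gamma|}\,\iota_{\Gamma*}\,\overline{\mathrm{Res}}\;F_\Gamma\prod_v\phi(p_v).
\end{equation}
Here $\overline{\mathrm{Res}}$ is the average of the iterated residue over all orderings of the vertices. Thus $\hat J_{g,n}$ is a residue expression. Graph sums of integrals averaged over orderings also occur in the work of Oberdieck and Pixton on the elliptic curve \cite{OP}.

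\begin{theorem}\label{th:res}
There are densities $F_{g,n}$, independent of the curve, such that $J_{g,n}=\hat J_{g,n}$ on every simple local curve.
\end{theorem}

\begin{proof}
Writing each $\Res$ as $\sum_P\Res_P$ turns \eqref{resformula} into a sum over coloured graphs, like \eqref{graph}. Let $J^P_{g,n}$ and $\hat J^P_{g,n}$ be the parts in which every vertex has colour $P$. In a general coloured graph, contract all edges whose ends have the same colour. For both $X=J$ and $X=\hat J$ this gives
\begin{equation}\label{clusters}
X_{g,n}=\sum_{\Gamma,\,c}\frac1{|\Aut\Gamma|}\,\iota_{\Gamma*}\Bigl(\bigotimes_vX^{c(v)}_{g(v),n(v)}\Bigr)\Bigl(\bigotimes_j\alpha_j\otimes\bigotimes_{\text{edges}}B\Bigr),
\end{equation}
where now the two ends of each edge have different colours. For $\hat J$ we have used that the order of two residues matters only if their vertices have the same colour and share an edge. We have also used that the average over all orderings induces independent averages on disjoint sets of vertices.

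Both $J^P_{g,n}$ and $\hat J^P_{g,n}$ are values at $P$ of universal elements of $\cR[w_1^{-1}]$, with tautological coefficients. For $\hat J^P_{g,n}$ this follows by Laurent expansion in $y-y(P)$. For $J^P_{g,n}$, note that $\zeta/\sqrt{w_1(P)}$ is a series in $y-y(P)$ with leading coefficient $1$ and coefficients in $\cR[w_1^{-1}]$. Apart from elements of this ring, the legs contribute $w_1^{-n/2}$ and the vertices contribute $w_1^{(2g-2+n)/2}$, so no square root remains.

We construct $F_{g,n}$ by induction on $2g-2+n$ so that $\hat J^P_{g,n}=J^P_{g,n}$. By \eqref{clusters} this proves the theorem. Let $Y$ be the part of \eqref{resformula} coming from graphs with at least two vertices. It involves only densities already constructed. The terms of \eqref{clusters} with at least two vertices agree for $J$ and $\hat J$ by induction. Hence
\[
J_{g,n}-Y=\sum_{P\in Z}\bigl(J^P_{g,n}-Y^P\bigr)=\sum_{P\in Z}E(P)
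\]
for a universal element $E$ of $\cR[w_1^{-1}]$ with tautological coefficients.

Apply this identity to $w-\eps$, where $w$ has a double zero. The finitely many $b_l$ that occur can be prescribed freely by \eqref{bl}. The term $J^\eps_{g,n}$ is bounded by Proposition~\ref{prop:A2}, and $Y^\eps$ is bounded because it is an integral over fixed contours. So $E$ is bounded. Lemma~\ref{lem:dens}, applied to the components of $E$ in a basis of the tautological cohomology, gives a density $F_{g,n}$ with residue $E$. We may replace it by its multilinear part and then average over $S_n$. Now $\hat J^P_{g,n}=\Res_PF_{g,n}\phi+Y^P=J^P_{g,n}$.
\end{proof}

The induction starts with $F_{0,3}=f_1f_2f_3/w$.

\section{Singular spectral curves}\label{sec:sing}

\subsection{Duality}

Let $o$ be a point of a reduced curve, with maximal ideal $\fm\subset\co_o$. Consider the pairing $\Res_oh\alpha$ between meromorphic functions and differentials on the branches at $o$. Then $\co_o$ and $K_o$ are the annihilators of each other \cite[Chapter IV]{Ser}. More generally, every fractional ideal is its own double annihilator, since the pairing is perfect on Laurent jets. It follows that $\eta$ is well defined and non-degenerate on $V$. Moreover,
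\begin{equation}\label{mK}
dx\in\fm K_o\qquad\text{for all }o\in Z.
\end{equation}
This is clear at a smooth point. At a singular point, let $h$ annihilate $\fm K_o$, so that $h\fm\subset\co_o$. Since $\fm$ is not principal, $h\fm\subset\fm$. Thus $h$ is integral over $\co_o$, hence holomorphic on each branch, and $\Res_oh\,dx=0$. This proves \eqref{mK}.

\subsection{Kernels}

For the rest of this section the spectral curve is regular. Let $U$ be a small neighbourhood of $Z$ whose normalisation $\tilde U$ is a union of discs. Let $t$ be a coordinate on each disc, and put $\nu=\partial t=dt/\phi$. Holomorphic differentials on $\tilde U$ are sections of $K=\co\phi$. Therefore
\[
\partial\co(\tilde U)\subset\fc:=\nu\,\co(\tilde U)\subset\co(U).
\]
In particular, $\partial$ preserves $\co(U)$. Also, $\co(U)$ is cut out of $\co(\tilde U)$ by linear conditions on finitely many Taylor coefficients.

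By a \emph{kernel} we mean a meromorphic function $k$ on $(U\setminus Z)^2$, with poles only on the diagonal, such that $k(\cdot,q)$ and $k(q,\cdot)$ lie in $\co_o$ for all $o\in Z$ and $q\in U\setminus Z$. The function $b$ is a kernel, and $\partial$-derivatives of kernels are kernels.

\begin{lemma}\label{lem:ker}
\begin{enumerate}
\item[(a)] A kernel without a pole is a locally uniform limit on $\tilde U^2$ of elements of $\co(U)\otimes\co(U)$.
\item[(b)] There is a kernel $S$ such that $S(p,q)-1/(y(p)-y(q))$ is holomorphic near the diagonal.
\item[(c)] The functions $b_l$ lie in $\co(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On each product of punctured discs, the double Laurent series has no negative powers. Truncate it at a high order in both variables. The truncation satisfies the conditions defining $\co(U)$ in each variable, so it lies in $\co(U)\otimes\co(U)$.

(b) There is a line bundle $L$ on $\Sigma$ with $H^0(L)=H^1(L)=0$. To find it, start with a bundle for which $H^1=0$, and repeatedly subtract a smooth point at which some section does not vanish. By Serre duality, $K\otimes L^{-1}$ has no cohomology either. So for smooth points $p$ and $q$, the sheaves $L(q)$ and $K\otimes L^{-1}(p)$ have unique sections with given polar parts. By the residue theorem for their product, these are the restrictions of a single section $\mathsf S(p,q)$ of $L\boxtimes(K\otimes L^{-1})$, with polar part $dt(q)/(t(p)-t(q))$. Trivialise $L$ on $U$ and put $S=\mathsf S/\phi(q)$.

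(c) Let $b^0=\nu(p)\nu(q)/(t(p)-t(q))^2$ when $p$ and $q$ lie on the same disc, and let $b^0=0$ otherwise. This is a kernel, and $b-b^0$ has no pole. By (a), the derivatives of $b-b^0$ restrict on the diagonal to elements of $\co(U)$. So it suffices to treat $b^0$, for any convenient choice of the coordinates $t$.

Fix $o\in Z$, and let $m_i$ be the order of $\nu$ on the $i$-th branch. If some $m_i=0$, then the local ring $\co_o$ contains all functions supported on that branch. Hence $o$ is smooth, and there is nothing to prove.

Suppose some $m_i=1$. Then $\phi$ has a non-zero residue on that branch, so there is a second branch $j$. The differential $dt_i/t_i-dt_j/t_j$ lies in $K_o$, and its ratio to $\phi$ does not vanish at $o$. It therefore generates $K_o$. Thus there are just two branches, and $\phi$ has simple poles on them with opposite residues $\pm r$. Take $t=e^{\pm y/r}$. Then $b^0=\bigl(2r\sinh\frac{y-y'}{2r}\bigr)^{-2}$ on both branches, so each coefficient $b^0_l$ is the same constant on both.

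Otherwise all $m_i\ge2$. We have $b^0=\partial_y\partial_{y'}\log(t-t')$ and
\[
\frac{t-t'}{y-y'}=\nu\Bigl(1+\sum_{k\ge1}\frac{\partial^{2k+1}t}{\nu}\,\frac{(y-y')^{2k}}{4^k(2k+1)!}\Bigr),
\]
with the coefficients evaluated at $(y+y')/2$. The function $\partial^{2k+1}t/\nu$ vanishes to order at least $2k(m_i-1)\ge m_i$, so it lies in $\fc$. So does $\partial^2\log\nu=\partial(d\nu/dt)$. Hence every $b^0_l$ lies in $\fc$.
\end{proof}

The construction of $\mathsf S$ works on any reduced projective curve, and $-\mathsf S(p,q)\mathsf S(q,p)$ is a bidifferential $B$ as in Definition~\ref{def:curve}. So such a $B$ always exists.

\subsection{Moving the critical points}

By \eqref{mK}, $w$ vanishes on $Z$, and it is non-constant on each branch. For small $\eps\ne0$, the zeros of $dx^\eps=(w-\eps)\phi$ in $U$ are therefore simple and lie in the smooth locus. Call this set $Z^\eps$. Small discs about $Z^\eps$ form a simple local curve.

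\begin{proposition}\label{prop:limit}
The value of a residue expression on a regular spectral curve is the limit, as $\eps\to0$, of its values on these simple local curves.
\end{proposition}

\begin{proof}
Write the expression as an integral over nested contours, and replace $w$ by $w-\eps$. The integral is holomorphic at $\eps=0$. For small $\eps\neq0$ it is a sum of iterated residues, in which each variable is assigned to a point of $Z^\eps\cup Z$.

Suppose some variable is assigned to $o\in Z$, and let $p_i$ be the innermost such variable. Residues at different points commute, so we may take the residue in $p_i$ first. Now $w-\eps$ is a unit of $\co_o$. By Lemma~\ref{lem:ker}(c), the whole integrand $G$ lies in $\co_o$ as a function of $p_i$. Hence $\Res_oG\phi=0$. Only the residues at $Z^\eps$ remain.
\end{proof}

We define $J_{g,n}$ on a regular spectral curve by the residue formula \eqref{resformula}. By Theorem~\ref{th:res} and Proposition~\ref{prop:limit},
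\begin{equation}\label{limit}
J_{g,n}(\alpha_1,\dots,\alpha_n)=\lim_{\eps\to0}J^\eps_{g,n}(\alpha_1,\dots,\alpha_n),
\end{equation}
where $J^\eps_{g,n}$ is the explicit graph sum \eqref{graph}. In particular, $J_{g,n}$ is independent of the choice of densities. Passing to the limit in Proposition~\ref{prop:W} and in \eqref{parts}, we obtain
\begin{equation}\label{twofacts}
W_{g,n}=\int_{\Mbar_{g,n}}J_{g,n},\qquad J_{g,n}(h\,dx-\psi_1dh,\alpha_2,\dots,\alpha_n)=0\quad\text{for }h\in\co(U).
\end{equation}

\subsection{The cohomological field theory}

For a meromorphic function $h$ near $Z$, put $\Xi h(p)=\Res_qB(p,q)h(q)$. Exchanging two contours gives
\begin{equation}\label{swap}
\Res_p\Res_q=\Res_q\Res_p+\Res_q\Res_{p=q}.
\end{equation}
Applied to $h(p)B(p,q)\alpha(q)/dx(q)$, this yields
\begin{equation}\label{adjoint}
\Res h\,D\alpha=\Res\frac{\alpha\,\Xi h}{dx}.
\end{equation}
If $h\in\co(U)$, then $\Xi h=0$. Hence $D\alpha$ is again a section of $K$ near $Z$, and $D(h\,dx)=dh$.

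Given $\beta$, put $h_0=\beta/dx$ and $h_{k+1}=\xi_k^\beta/dx$. For $k\ge1$, $h_k$ is a global meromorphic function with poles only on $Z$, so the residue theorem gives $\Xi h_k=-dh_k$. Thus $\Xi h_k=\xi_k^\beta$ for all $k\ge0$. By \eqref{adjoint} and induction,
\begin{equation}\label{Dk}
\eta(\beta,D^k\alpha)=\Res h_k\alpha .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}, parts (i) and (ii)]
Define $I_{g,n}$ by \eqref{defI}. It is tautological and $S_n$-equivariant. It descends to $V$ by \eqref{twofacts}, since $D(h\,dx)=dh$. Part (i) follows from $F_{0,3}=f_1f_2f_3/w$ and from the derivation of \eqref{defI}.

Since the $\psi_j$ are nilpotent, we can invert \eqref{defI}:
\begin{equation}\label{invert}
J_{g,n}(\alpha_1,\dots,\alpha_n)=\sum_{k_1,\dots,k_n}I_{g,n}(D^{k_1}\alpha_1,\dots,D^{k_n}\alpha_n)\prod_j\psi_j^{k_j}.
\end{equation}
By \eqref{Dk}, the class of $D^kB(p,\cdot)$ in $V$ is $\sum_a\xi_k^{e^a}(p)e_a$. Together with \eqref{twofacts}, this proves (ii).

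It remains to prove the gluing axioms. With $S$ as in Lemma~\ref{lem:ker}(b), put
\begin{equation}\label{Delta}
\Delta(z,z')=(dx(p)-z\,d_p)\bigl(S\phi(q)\bigr)-(dx(q)-z'd_q)\bigl(S\phi(p)\bigr)-(z+z')B .
\end{equation}
Its ratio to $\phi(p)\phi(q)$ is
\[
(w(p)-w(q))S-z(\partial_pS+b)+z'(\partial_qS-b).
\]
The three coefficients are kernels without poles, and they do not change when $w$ is replaced by $w-\eps$.

We compute the Laplace transform of $\Delta$ at $P,Q\in Z^\eps$. By \eqref{parts}, the holomorphic parts of $S\phi(q)$ and $S\phi(p)$ contribute nothing. If $P=Q$, their polar parts are $d\zeta'/(\zeta-\zeta')$ and $d\zeta/(\zeta-\zeta')$. These contribute
\[
\Bigl(1+\frac{z+z'}{(\zeta-\zeta')^2}\Bigr)d\zeta d\zeta'
\]
to \eqref{Delta}. So the transform is $\delta_{PQ}-(z+z')\check B_{PQ}$. By \eqref{node}, the pull-back of $J^\eps_{g,n}$ under either kind of gluing map is obtained by inserting $\Delta(\psi',\psi'')$ at the node.

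The contour integrals for $J^\eps$ are continuous under locally uniform convergence of their arguments, uniformly in $\eps$. By Lemma~\ref{lem:ker}(a), equations \eqref{limit} and \eqref{invert} therefore apply with $\Delta$ in two of the slots. Hence the pull-back of $J_{g,n}$ is also obtained by inserting $\Delta$. In view of \eqref{invert}, we must show that
\[
\sum_{k,l}z^kz'^l(D^k\otimes D^l)\Delta=\sum_ae_a\otimes e^a\quad\text{in }(V\otimes V)[[z,z']].
\]
Pair this with $\beta\otimes\beta'$. Put $H=\sum_kz^kh_k$ and $X=\Xi H=\sum_kz^k\xi_k^\beta$, and define $H'$ and $X'$ in the same way from $\beta'$ and $z'$. By \eqref{Dk}, the claim becomes
\begin{equation}\label{goal}
\Res_q\Res_pH(p)H'(q)\Delta=\eta(\beta,\beta').
\end{equation}
The definitions give
\[
H\,dx=\beta+zX,\qquad H\,dx+z\,dH=\beta+zD\beta .
\]

We treat the three terms of \eqref{Delta} in turn. In the first, integration by parts in $p$ gives $\Res_p(\beta+zD\beta)S$. This vanishes because $S$ is a kernel.

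In the second, integrate by parts in $q$ and then exchange the residues as in \eqref{swap}. Only the residue on the diagonal survives. By \eqref{adjoint}, the result is
\[
\Res H(\beta'+z'D\beta')=\eta(\beta,\beta')+(z+z')\Res\frac{\beta'X}{dx}.
\]

The third term gives $-(z+z')\Res H'X$. The differential $XX'/dx$ is global and has poles only on $Z$, so its total residue is zero. Hence the third term equals $-(z+z')\Res\beta'X/dx$. Adding the three terms proves \eqref{goal}.
\end{proof}

\section{Families of spectral curves}\label{sec:fam}

A \emph{flat family} of spectral curves is a flat proper family of reduced curves $\Sigma_s$ over a reduced complex space, with the following data. The map $x$ and the bidifferential $B$ depend holomorphically on $s$. The union of the sets $Z_s$ is proper over the base, so that no critical point runs into a pole of $x$. Finally, $\phi$ is a section of the relative dualising sheaf $K$ near this union.

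The fibres are Cohen--Macaulay, so $K$ is flat over the base and commutes with base change. Away from the poles of $x$, the map $dx:\co\to K$ is injective on each fibre. Its cokernel is therefore flat, as well as finite, over the base. Thus the spaces $V$ form a vector bundle, with local frames represented by sections of $K$. Regularity is an open condition by Nakayama's lemma.

\begin{proof}[Proof of Theorem~\ref{th:main}, part (iii)]
Fix a fibre $s_0$. Near each $o\in Z_{s_0}$, take as contours the preimages under $x$ of small concentric circles about $x(o)$. For $s$ near $s_0$, they lie in the smooth locus and enclose $Z_s$. By Section~\ref{sec:expr}, every residue expression is holomorphic in $s$. This applies to $J_{g,n}$ and to $W_{g,n}$. Moreover,
\[
D\alpha(p)=\frac1{2\pi i}\oint_qB(p,q)\frac{\alpha(q)}{dx(q)},
\]
where $q$ runs over a further contour outside all the others. So $D\alpha$ is holomorphic in $s$, and by \eqref{defI} so is $I_{g,n}$.
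\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Suppose that $\phi$ does not generate $K$ at $o\in Z_{s_0}$, but that $I_{0,3}$ is bounded along regular fibres $s_m\to s_0$.

By \eqref{mK}, replacing $\phi$ with $\phi+c\,dx$ does not affect regularity. Nor does it affect $I_{0,3}$ on a regular fibre, since it changes the integrand by the section $-c\,\alpha\beta\gamma/(\phi(\phi+c\,dx))$ of $K$. We may therefore assume that $\phi$ is not identically zero on any branch at $o$.

Choose a small contour about $o$ on and inside which $dx$ and $\phi$ have no zeros on $\Sigma_{s_0}\setminus\{o\}$. Take sections $\alpha,\beta,\gamma$ of the relative sheaf $K$ near $o$, extended by zero near the other points of $Z_{s_0}$. On the fibre $s_m$, put
\[
C_m(\alpha,\beta,\gamma)=\frac1{2\pi i}\oint\frac{\alpha\beta\gamma}{dx\,\phi}-I_{0,3}(\alpha,\beta,\gamma).
\]
This is the sum of the residues at the enclosed zeros of $\phi$, which are smooth points where $dx\ne0$. So functions may be moved from one argument of $C_m$ to another, and $C_m$ vanishes if an argument is a multiple of $\phi$. For fixed arguments, $C_m$ is bounded in $m$. It follows that $C_m\to0$ if an argument vanishes on the fibre $s_0$, because such a section is a combination of sections with coefficients in the maximal ideal of $s_0$.

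On the fibre $s_0$, the module $K_o/\co_o\phi$ is non-zero and has finite length. Hence there is $\beta\in K_o\setminus\co_o\phi$ with $\fm\beta\subset\co_o\phi$. Since $\beta/\phi\notin\co_o$, there is $\gamma\in K_o$ with $\Res_o\beta\gamma/\phi\ne0$. By \eqref{mK}, we can write $dx=\sum_ih_i\alpha_i$ with $h_i\in\fm$, and then $h_i\beta=h_i'\phi$ with $h'_i\in\co_o$. Extend all these germs to the family. Up to terms tending to zero,
\[
C_m(dx,\beta,\gamma)=\sum_iC_m(\alpha_i,h_i\beta,\gamma)=\sum_iC_m(\alpha_i,h_i'\phi,\gamma)=0 .
\]
On the other hand, $I_{0,3}(dx,\beta,\gamma)=0$, so $C_m(dx,\beta,\gamma)$ tends to $\Res_o\beta\gamma/\phi\neq0$. This is a contradiction.
\end{proof}

\section{Hurwitz Frobenius manifolds}\label{sec:hur}

\subsection{Non-semisimple points}

\begin{proof}[Proof of Theorem~\ref{th:hur}]
Locally on $\Hur$, choose the contours away from $Z$. We obtain a flat family of spectral curves, and the $\phi^a$ give holomorphic sections of $V$. Their Gram matrix is the constant invertible matrix $\eta(e^a,e^b)$ at generic points, and hence everywhere. So $e^a=[\phi^a]$ is a frame of $V$ on all of $\Hur$.

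The set $\Hs$ is dense in the regular locus. The extension of the classes and formula \eqref{expansion} thus follow from Theorem~\ref{th:main}, and the last assertion follows from Theorem~\ref{th:sharp}.

At a regular point, $W_{g,n}$ depends linearly on finitely many Taylor coefficients of each argument. We may therefore integrate its arguments over the contours:
\[
\int_{\cc_{a_1}}\cdots\int_{\cc_{a_n}}\omega_{g,n}=W_{g,n}(\phi^{a_1},\dots,\phi^{a_n})=\int_{\Mbar_{g,n}}J_{g,n}(\phi^{a_1},\dots,\phi^{a_n}).
\]
By Lemma~\ref{lem:prim} and \eqref{defI}, the last integrand is $I_{g,n}(e^{a_1},\dots,e^{a_n})$. This is \eqref{periods}.
\end{proof}

The flat unit axiom and homogeneity hold on $\Hs$, so they hold for the extended classes by continuity.

\subsection{Nodal covers}

A contour $\cc_a$ may be forced through a node, so the left side of \eqref{periods} need not make sense on a singular cover. The remedy is to take the periods first and apply the recursion afterwards.

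\begin{corollary}\label{cor:nodal}
Let $(\Sigma_s,x)$ be a flat family of covers over a disc, smooth over $\infty$ with fixed pole orders. Suppose that $\Sigma_0$ is nodal, that the other fibres are regular points of $\Hur$, and that the $\ca$-cycles stay away from the nodes. Then $B$ and the $\phi^a$ extend to $\Sigma_0$. The classes $I_{g,n}(e^{a_1},\dots,e^{a_n})$ all have limits at $s=0$ if and only if $\phi|_{\Sigma_0}$ has a pole at every node and vanishes at no smooth zero of $dx$. In that case the limit is the CohFT of $\Sigma_0$. Its primary invariants are the numbers $W_{g,n}(\phi^{a_1},\dots,\phi^{a_n})$, computed by \eqref{TR} on $\Sigma_0$.
\end{corollary}

\begin{proof}
The vanishing cycles are orthogonal to the Lagrangian subspace spanned by the $\ca$-cycles, so they lie in it. A global section of $K$ on $\Sigma_0$ with zero $\ca$-periods therefore has no residues. It is holomorphic on the normalisation and has zero periods on a real Lagrangian subspace, so it vanishes. Thus the $\ca$-periods identify $H^0(\Sigma_s,K)$ with $\bc^{\mathfrak g}$ for all $s$.

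Consequently, differentials with prescribed $\ca$-periods and prescribed polar parts at smooth points extend holomorphically to $s=0$. This covers $B(\cdot,q)$ and the primary differentials of $\cb_i$ and $\gamma_j$. The remaining contours avoid the nodes.

We now have a flat family of spectral curves, and the $\phi^a$ form a frame of $V$ as before. The stated condition is regularity of $\Sigma_0$. Apply Theorems~\ref{th:main} and~\ref{th:sharp}, and note that $D\phi^a=0$ on $\Sigma_0$ by continuity.
\end{proof}

\begin{example}
Let $\Sigma$ be the cubic $Y^2=4X^3-g_2X-g_3$, with $x=X$, $\phi=dX/Y$ and
\[
B=\Bigl(\frac{2YY'+(4XX'-g_2)(X+X')-2g_3}{4(X-X')^2}+c\Bigr)\phi\,\phi' .
\]
This spectral curve is regular for all $(c,g_2,g_3)\in\bc^3$, including the nodal and cuspidal cubics. The differentials $X^a\phi$, $a=0,1,2$, form a frame of $V$. Give $c,g_2,g_3$ the weights $2,4,6$. Rescaling $X$ and $Y$ in \eqref{graph} shows that the part of $I_{g,n}(X^{a_1}\phi,\dots,X^{a_n}\phi)$ of complex degree $k$ has weight $2(2g-2+\sum_ja_j-k)$. By Theorem~\ref{th:main} it is entire, so it is a polynomial in $c,g_2,g_3$.

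On $\widetilde H_{1,(2)}$, with the normalised holomorphic primary differential, $c,g_2,g_3$ are multiples of the Eisenstein series $E_2,E_4,E_6$. The CohFT is therefore a quasimodular form with values in tautological cohomology, and it vanishes in degrees above $2g-2+\sum_ja_j$. Its part of exactly that degree is constant. This part is the CohFT of the cuspidal cubic, whose Frobenius algebra is $\bc[X]/(X^3)$.
\end{example}

\end{document}
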